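\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{K-stability of cyclic covers of products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

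\begin{document}
\begin{abstract}
We show that a Fano cyclic cover of a product of projective spaces is K-polystable whenever its branch divisor is smooth. There is no restriction on the dimension, the number of factors, the degree of the cover or the multidegree of the branch divisor.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold carries a K\"ahler-Einstein metric exactly when it is K-polystable \cite{CDS15, Tia15}. A general member of a deformation family can often be handled by finding one symmetric example, as in \cite{ACC+, CDD26}. Deciding the question for \emph{every} smooth member is much harder, see \cite{XZ26}. Liu \cite{Liu22} did this for the double covers of the blow-up of $\bP^3$ at a point with anti-canonical branch divisor. Other families of three-dimensional double covers were then settled one at a time \cite{CDF24, CFKP23}.

This paper treats cyclic covers in all dimensions at once. Throughout, let
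\[
Y=\bP^{N_1-1}\times\cdots\times\bP^{N_\rho-1},\qquad N_i\geq 2.
\]
A cyclic cover $\pi:X\to Y$ of degree $k\geq2$ means the cover obtained by taking a $k$-th root of a non-zero divisor $B\in|kM|$, where $M$ is a line bundle on $Y$.

\begin{thm}\label{thm:main}
Let $X$ be a Fano manifold which is a cyclic cover of $Y$ branched along a smooth divisor $B$. Then $X$ is K-polystable, so it admits a K\"ahler-Einstein metric. If $B$ is ample and $X$ is not a quadric hypersurface, then $X$ is K-stable.
\end{thm}

For threefolds this gives one proof for the families 1.1, 1.12, 2.2, 2.18 and 3.1, which were known by \cite{AGP06, Der16, CDF24, CFKP23}. In higher dimensions, the criteria of \cite{AGP06, Der16, LZ22, CDD26} for cyclic covers need the branch divisor either to have large degree, or to be a Fano variety whose stability is known in advance. The latter is available for general hypersurfaces, for hypersurfaces of small index \cite{AZ22, AZ23}, and for cubics and quartics (see \cite{LX26} and the references there). For $\rho\geq2$ there is a further difficulty: $B$ is usually not proportional to $-K_Y$. Then the interpolation argument of \cite{Liu22} is not available, and neither is the usual reduction to the stability of $B$. To our knowledge, even the double covers of $\bP^a\times\bP^b$ branched in bidegree $(2,2)$ had only been settled for $a+b\leq3$.

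By \cite{LZ22, Zhu21}, the problem is to prove stability of the pair $(Y,(1-\frac1k)B)$. We do this for more general coefficients, and we allow $B$ to be singular. Its singularities are measured by the minimal exponent $\ta(B)$, which is $+\infty$ when $B$ is smooth.

\begin{thm}\label{thm:pair}
Let $B\subset Y$ be an effective ample divisor of multidegree $(d_1,\dots,d_\rho)$. Order the factors so that $N_1/d_1=\max_i N_i/d_i$, and put $N=N_1$ and $d=d_1$. Let $c\in(0,1)$ be a rational number such that $-K_Y-cB$ is ample and
\[
c\leq c_0:=\frac{N(d-1)}{d(N-1)}.
\]
\begin{enumerate}
\item If $\ta(B)\geq\max\{1,N/d\}$, then $(Y,cB)$ is K-semistable.
\item If $B$ is smooth, all $d_i\geq2$, $(\rho,d)\neq(1,2)$ and $c<c_0$, then $(Y,cB)$ is K-stable.
\end{enumerate}
\end{thm}

The main case is $N>d$. There we prove that every prime divisor $E$ over $Y$ satisfies
\begin{equation}\label{eq:key}
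\frac Nd\,\ord_E(B)\ \leq\ A_Y(E)+\frac{N-d}{d-1}\,\beta_Y(E).
\end{equation}
The proof has two steps. In Section \ref{sec:forms} we show that if $\beta_Y(E)$ is small, then the equation of $B$ is bounded by forms of lower degree, weighted by their orders along $E$. This combines the doubly compatible bases of \cite{AZ22} with the monomial degenerations of \cite{dFEM04}. In Section \ref{sec:exponent} we show that such a bound forces $A_Y(E)$ to be large. This is a Fourier argument in the spirit of \cite{Igu78}, whose essential input is the restriction theorem for minimal exponents \cite{MP20}. For toric divisors over projective space, \eqref{eq:key} is Park's criterion for GIT semistability \cite{Par25}.

\begin{rem}
The constant $c_0$ cannot be increased in general. If $\rho=1$, $d<N$ and $B$ is smooth, then $\beta_{(Y,cB)}(B)=1-c-\frac{N-cd}{dN}$ is negative for $c>c_0$. Nor can the hypothesis in (1) be replaced by GIT semistability: for $(2,2)$-divisors in $\bP^1\times\bP^2$ there is a wall below $c=\frac12$ by \cite{DJKQ24}.
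\end{rem}

\subsection*{Notation}
The ground field is $\bC$. The homogeneous coordinates on the $i$-th factor of $Y$ are $x_{i,0},\dots,x_{i,N_i-1}$, and $f$ is the equation of $B$.

Let $v$ be a divisorial valuation, with log discrepancy $A(v)$. A basis $(s_j)$ of a space of sections is \emph{compatible} with $v$ if $v(\sum c_js_j)=\min\{v(s_j)\mid c_j\neq0\}$ for all constants $c_j$. For an ample $\bQ$-divisor $L$, let $S_m(L;v)$ be the average of $v(s_j)/m$ over a compatible basis of $H^0(Y,mL)$. Its limit is $S(L;v)$, see \cite{BJ20}. We put
\[
\beta_{(Y,cB)}(v)=A(v)-c\,v(f)-S(-K_Y-cB;v),
\]
and write $\beta_Y$ when $c=0$. By \cite{Fuj19, Li17}, a log Fano pair is K-semistable (resp.\ K-stable) if this invariant is non-negative (resp.\ positive) for all divisorial $v$. Since $Y$ is K\"ahler-Einstein, it is K-polystable and $\beta_Y\geq0$.

If $b(s)$ is the Bernstein-Sato polynomial of a function or a divisor, then $-\ta$ is the largest root of $b(s)/(s+1)$. The local version at a point $p$ is written $\ta_p$. It is lower semicontinuous in $p$, and $\min\{\ta_p,1\}$ is the log canonical threshold at $p$. We refer to \cite{MP20}.

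\section{Forms of lower degree}\label{sec:forms}

In this section $f$ is any non-zero form of multidegree $(d,d_2,\dots,d_\rho)$ with $d\geq2$. Fix a prime divisor $E$ over $Y$ and put
\[
v=\ord_E,\qquad t=v(f),\qquad \beta=\beta_Y(v),\qquad \gamma=1-\tfrac1d.
\]
Let $a_1,\dots,a_r$ be a basis, compatible with $v$, of the forms of multidegree $(d-1,d_2,\dots,d_\rho)$. Put $w_j=v(a_j)$.

\begin{prop}\label{prop:forms}
For every rational $\tau\leq t-\beta/\gamma$ there is a constant $C$ such that
\begin{equation}\label{eq:forms}
|f(x)|^\gamma\leq C\,\eps^{\gamma\tau}\max_j\,\eps^{-w_j}|a_j(x)|
\end{equation}
for all $0<\eps\leq1$ and all $\rho$-tuples $x$ of unit vectors.
\end{prop}

\begin{proof}
Regard $\eps$ as a complex coordinate. After taking a power and clearing powers of $\eps$, the assertion says that a section of a line bundle on $Y\times\bA^1$ is integral over an ideal sheaf. This can be tested on curves meeting any given dense open set, see \cite[\S9.6]{Laz04}.

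So let $(\Delta,o)$ be a smooth pointed affine curve, which we shrink freely. Let $\cO$ be its local ring at $o$, with uniformizer $u$, valuation $\ord$ and fraction field $K$. Let $(y,\eps):\Delta\to Y\times\bA^1$ be a morphism with $\eps f(y)\not\equiv0$. We represent $y$ by primitive vectors in $\cO^{N_i}$. Put $\nu=\ord\eps$ and $\varphi=\ord f(y)$. It is enough to prove that
\begin{equation}\label{eq:arc}
\gamma\varphi\ \geq\ \nu(\gamma t-\beta)+\min_j\,(\ord a_j(y)-\nu w_j).
\end{equation}
If $\nu=0$, the right hand side is zero because the $a_j$ have no common zero. Assume that $\nu>0$.

\smallskip
\textbf{Step 1: a valuation.} Let $W=\prod_i\bA^{N_i}\times\Delta$. An open subset of $\prod_i\bA^{N_i}$ is a torus bundle over $Y$. Hence $E$ gives a divisor over $W$ with log discrepancy $A(v)$. Let $\tv$ be the monomial valuation with weight $\nu$ along this divisor and weight $1$ along $(u=0)$. Then
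\[
A_W(\tv)=\nu A(v)+1,\qquad \tv\Big(\sum c_je_j\Big)=\min_j\,(\ord c_j+\nu v(e_j))
\]
whenever $c_j\in K$ and $(e_j)$ is a compatible basis of the forms of some multidegree.

\smallskip
\textbf{Step 2: a basis.} After a change of coordinates in $\prod_i\mathrm{GL}_{N_i}(\cO)$, we may assume that each component of $y$ is $(1,0,\dots,0)$. Fix $m\geq1$, let $V=H^0(Y,-mK_Y)$ and $h=\dim V$. Give each $x_{i,0}$ weight $0$. Give the other variables positive integer weights, chosen so that the $h$ monomials of multidegree $(mN_1,\dots,mN_\rho)$ have distinct weights. Call this weight vector $\omega$. The initial term of a form is its part of lowest weight. In particular, the initial term of $f$ is $f(y)\prod_ix_{i,0}^{d_i}$.

The lattice $\Lambda=\{s\in V\otimes K\mid\tv(s)\geq0\}$ has an $\cO$-basis adapted to any given complete flag of $K$-subspaces. Apply this to the flag defined by $\omega$ and rescale. We obtain $s_1,\dots,s_h\in V\otimes K$ whose initial terms are the $h$ monomials, each with coefficient $1$, and such that the $u^{-\tv(s_j)}s_j$ form a basis of $\Lambda$.

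If $(e_j)$ is a compatible basis of $V$, then the $u^{-\nu v(e_j)}e_j$ also form a basis of $\Lambda$. The $s_j$ are obtained from the monomials by a unitriangular matrix. Both the monomials and the $e_j$ are bases of $V\otimes\cO$. Comparing determinants gives
\begin{equation}\label{eq:det}
\sum_j\tv(s_j)=\nu\sum_jv(e_j)=\nu mh\,S_m(-K_Y;v).
\end{equation}
By symmetry, the initial term of $P=s_1\cdots s_h$ is $(\prod_{i,a}x_{i,a})^{mh}$.

\smallskip
\textbf{Step 3: a form that is large at $y$.} Fix a rational $\eta\in(0,1)$ and put
\[
D=\frac{1-\eta}{mh}\Div(P)+\gamma\Div(f).
\]
For a large integer $p$ the $\bQ$-divisor $D+p\Div(u)$ on $W$ is effective. We write $\cJ(D)$ for the fractional multiplier ideal $u^{-p}\cJ(D+p\Div(u))$, and use the same convention below.

For a form $g$, let $g^\sigma$ be $g(\sigma^\omega x)$ divided by the largest possible power of $\sigma$. Replacing $P$ and $f$ by $P^\sigma$ and $f^\sigma$ gives a $\bQ$-divisor $D^\sigma$ on $W\times\bA^1_\sigma$. Over $\sigma\neq0$ it is the pull-back of $D$ under the smooth map $x\mapsto\sigma^\omega x$. Its restriction to $\sigma=0$ is the simple normal crossing divisor
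\[
D^0=(1-\eta)\sum_{i,a}\Div(x_{i,a})+\gamma\sum_id_i\Div(x_{i,0})+\gamma\varphi\Div(u).
\]
Since $\gamma d=d-1$ and $\gamma d_i\leq d_i$, the ideal $\cJ(D^0)$ contains
\[
a^0=u^{\lfloor\gamma\varphi\rfloor}\,x_{1,0}^{d-1}\prod_{i\geq2}x_{i,0}^{d_i}.
\]
The restriction theorem \cite[Theorem 9.5.1]{Laz04} gives $\cJ(D^0)\subset\cJ(D^\sigma)|_{\sigma=0}$. As $W$ is affine, $a^0$ lifts to a section of $\cJ(D^\sigma)$.

This ideal is homogeneous for the multidegree, and also for $\omega$ if $\sigma$ has weight $-1$. So we may choose the lift of multidegree $(d-1,d_2,\dots,d_\rho)$ and of weight $0$. It then equals $a(\sigma^\omega x)$ for a form $a\in\cJ(D)$. Setting $\sigma=0$ shows that $a(y)=u^{\lfloor\gamma\varphi\rfloor}$.

\smallskip
\textbf{Step 4: conclusion.} Since $a\in\cJ(D)$, equation \eqref{eq:det} gives
\[
\tv(a)>\tv(D)-A_W(\tv)=\nu\big((1-\eta)S_m(-K_Y;v)+\gamma t-A(v)\big)-1.
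\]
Write $a=\sum c_ja_j$ with $c_j\in K$. Then $\ord c_j\geq\tv(a)-\nu w_j$, and therefore
\[
\gamma\varphi\geq\ord a(y)\geq\tv(a)+\min_j\,(\ord a_j(y)-\nu w_j).
\]
Letting $m\to\infty$ and $\eta\to0$, we get \eqref{eq:arc} with $1$ subtracted from its right hand side. Now replace $\Delta$ by a cover with ramification index $e$ over $o$. Every term of \eqref{eq:arc} is multiplied by $e$, while the error is still $1$. Letting $e\to\infty$ proves \eqref{eq:arc}.
\end{proof}

\section{Minimal exponents}\label{sec:exponent}

We now turn an estimate such as \eqref{eq:forms} into a lower bound for the log discrepancy. The next statement is local and does not involve $Y$.

\begin{prop}\label{prop:exponent}
Let $f,a_1,\dots,a_r$ be polynomials on $\bC^n$. Assume that $f$ is non-constant, has no non-zero critical value, and satisfies $\ta(f)\geq\alpha$ for a real number $\alpha>1$. Let $v$ be a divisorial valuation with a center on $\bC^n$, and put $t=v(f)$. Let $w_1,\dots,w_r,\tau,p$ be positive numbers with
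\[
w_j\leq v(a_j),\qquad w_j<\tau\leq t.
\]
Suppose that on each compact subset of $\bC^n$ there is an estimate
\begin{equation}\label{eq:hyp}
|f|\leq C\eps^\tau\big(\max_j\eps^{-w_j}|a_j|\big)^p\qquad\text{for all }0<\eps\leq1.
\end{equation}
Then $A(v)-t\geq(\alpha-1)\tau$.
\end{prop}

\begin{proof}
All integrals are taken with respect to Lebesgue measure. Write $v=b\cdot\ord_F$, where $F$ is a prime divisor on a smooth birational model of $\bC^n$. Choose a small coordinate polydisc around a general point of $F$, with $F=(\zeta=0)$. Let $\chi\geq0$ be a smooth compactly supported function on $\bC^n$, equal to $1$ on the image of this polydisc.

Choose real functions $\psi\in C_c^\infty(\bC^r)$ and $\psi_1\in C_c^\infty(\bC)$, the second supported in the unit disc, whose Fourier transforms
\[
\Phi(\theta)=\int e^{i\Real(\lambda\cdot\theta)}\psi(\lambda)\,d\lambda,\qquad
\Psi(z)=\int e^{i\Real(\lambda z)}\psi_1(\lambda)\,d\lambda
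\]
are non-negative, and positive at the origin. The convolution of an even bump function with itself has this property. For $\theta\in\bC^r$ and $\xi\in\bC$, define a positive measure and a function by
\begin{equation}\label{eq:mu}
\mu_\theta=\chi(z)\,\Phi\big(\theta_1a_1(z),\dots,\theta_ra_r(z)\big)\,dz,\qquad
I_\theta(\xi)=\int e^{i\Real(\xi f)}\,d\mu_\theta.
\end{equation}

Fix $s\in(2,2\alpha)$, an integer $l\geq1$, and $\tau'$ with $\max_jw_j<\tau'<\tau$. Below, $\eps$ is small and the constants implied by $\lesssim$ do not depend on $\eps$. Put
\[
\Theta_\eps=\{\theta\mid\eps^{-w_j}\leq|\theta_j|\leq2\eps^{-w_j}\text{ for all }j\},\qquad
R_\eps=\{\xi\mid\tfrac12\eps^{-\tau'}\leq|\xi|\leq\eps^{-t}\}.
\]

\textbf{Step 1: choice of $\theta$.} Let $\xi\in R_\eps$ and $\theta\in\Theta_\eps$, and solve $\theta_j=\xi\sigma_j^l$. Then $\eps^t\leq|\sigma_j|^l\leq4\eps^{\tau'-w_j}$, so $\sigma\to0$ as $\eps\to0$. For fixed $\xi$, the area elements are locally related by $d\sigma_j=l^{-2}|\sigma_j|^2|\theta_j|^{-2}d\theta_j$. The volume of $\Theta_\eps$ for $\prod_j|\theta_j|^{-2}d\theta_j$ does not depend on $\eps$. Hence Lemma \ref{lem:L2} below shows that for each small $\eps$ there is a $\theta\in\Theta_\eps$ with
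\[
\int_{R_\eps}|I_\theta(\xi)|^2|\xi|^{2s-2}\,d\xi\lesssim\eps^{-2rt/l}.
\]
We fix this $\theta$. Since $s>2$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:high}
\int_{R_\eps}|I_\theta(\xi)|\,d\xi\lesssim\eps^{\tau'(s-2)-rt/l}.
\end{equation}

\textbf{Step 2: a lower bound.} For a constant $\delta>0$, consider the part of the polydisc where $|\zeta|^b\leq\delta\eps$. Its image in $\bC^n$ has volume comparable to $\eps^{2A(v)}$. On this image $|a_j|\leq C(\delta\eps)^{w_j}$ and $|f|\leq C(\delta\eps)^t$, with $C$ independent of $\delta$. For small $\delta$, both $\Phi(\theta_1a_1,\dots,\theta_ra_r)$ and $\Psi(\eps^{-t}f)$ are therefore bounded below there by a positive constant. Thus
\begin{equation}\label{eq:lower}
\eps^{2A(v)}\lesssim\int\Psi(\eps^{-t}f)\,d\mu_\theta
=\int I_\theta(\eps^{-t}\lambda)\psi_1(\lambda)\,d\lambda
\lesssim\eps^{2t}\int_{|\xi|\leq\eps^{-t}}|I_\theta(\xi)|\,d\xi.
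\end{equation}
The total mass $I_\theta(0)$ of $\mu_\theta$ also satisfies $\eps^{2A(v)}\lesssim I_\theta(0)$.

\smallskip
\textbf{Step 3: low frequencies.} Choose $\eta>0$ with $\tau'<\tau-p\eta$. The function $\Phi$ decreases rapidly. So the $\mu_\theta$-measure of the set where $\max_j|\theta_ja_j|>\eps^{-\eta}$ decays faster than any power of $\eps$, and is negligible compared with $I_\theta(0)$.

On the rest of the support of $\chi$, the estimate \eqref{eq:hyp} gives $|f|\lesssim\eps^{\tau-p\eta}$. Hence $\xi f\to0$ there, uniformly for $|\xi|\leq\eps^{-\tau'}$. It follows that
\[
\tfrac12I_\theta(0)\leq|I_\theta(\xi)|\leq I_\theta(0)\qquad\text{for }|\xi|\leq\eps^{-\tau'}.
\]
The set $R_\eps$ contains three quarters of this disc. So the last integral in \eqref{eq:lower} is at most a constant times the integral over $R_\eps$.

Combining this with \eqref{eq:high} and letting $\eps\to0$, we obtain
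\[
2A(v)\geq2t+\tau'(s-2)-rt/l.
\]
It remains to let $l\to\infty$, $s\to2\alpha$ and $\tau'\to\tau$.
\end{proof}

\begin{lem}\label{lem:L2}
Let $I_\theta$ be as in \eqref{eq:mu}, let $l\geq1$, and write $\sigma^l=(\sigma_1^l,\dots,\sigma_r^l)$. There is a neighborhood $U$ of $0\in\bC^r$ such that
\[
\int_U\int_\bC|I_{\xi\sigma^l}(\xi)|^2\,|\xi|^{2s-2}\,d\xi\,d\sigma<\infty\qquad\text{for all }0<s<2\alpha.
\]
\end{lem}

\begin{proof}
Consider the polynomial
\[
G(z,z',\lambda,\lambda',\sigma)=f(z)-f(z')+\sum_j\sigma_j^l\big(\lambda_ja_j(z)-\lambda_j'a_j(z')\big).
\]
We use two properties of local minimal exponents. They are additive for sums of functions in separate variables \cite{MSS20}. They do not increase under restriction to a smooth hypersurface on which the function is not identically zero \cite[Theorem E]{MP20}.

At a critical point of $f(z)-f(z')$ we have $f(z)=f(z')=0$. So this function has minimal exponent at least $2\alpha$ everywhere. Hence $\ta_q(G)\geq2\alpha$ at every zero $q$ of $G$ with $\sigma=0$. Let $\chi_1\geq0$ be a smooth function on $\bC^r$ with small support, equal to $1$ near $0$. By semicontinuity and compactness, the same bound holds at every zero of $G$ in the support of
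\[
\phi=\chi(z)\chi(z')\psi(\lambda)\psi(\lambda')\chi_1(\sigma).
\]

Put $Z(s)=\int|G|^{-2s}\phi$. Near a zero of $G$, let $b$ be the local Bernstein-Sato polynomial. For each $e\geq1$ there is a holomorphic differential operator $Q(s)$, polynomial in $s$, with
\[
Q(s)\big(G^e|G|^{-2s}\big)=b(-s)\,b(1-s)\cdots b(e-1-s)\,|G|^{-2s}.
\]
Use a partition of unity and integrate by parts. This shows that $Z$ is meromorphic on $\bC$, and that in the half-plane $\Real s<2\alpha$ it has at most simple poles, located at positive integers. Therefore $\Gamma(s)Z(s)/\Gamma(1-s)$ is holomorphic for $0<\Real s<2\alpha$.

By the definition of $\Phi$ we have
\[
J(\xi):=\int e^{i\Real(\xi G)}\phi=\int|I_{\xi\sigma^l}(\xi)|^2\chi_1(\sigma)\,d\sigma\ \geq\ 0.
\]
For $\kappa>0$, the Fourier transform of a Gaussian gives
\[
\int_\bC J(\xi)e^{-\kappa|\xi|^2}\,d\xi=\frac\pi\kappa\int e^{-|G|^2/4\kappa}\,\phi.
\]
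Take $s>0$ small, multiply by $\kappa^{-s}$ and integrate over $\kappa$. We get
\[
\int_\bC J(\xi)|\xi|^{2s-2}\,d\xi=\pi4^s\,\frac{\Gamma(s)}{\Gamma(1-s)}\,Z(s).
\]
The part of the left hand side over $|\xi|\leq1$ is holomorphic for $\Real s>0$. The rest is the Mellin transform of a non-negative function. By Landau's theorem its abscissa of convergence, if finite, is a singular point. So the integral converges for all $0<s<2\alpha$.
\end{proof}

We return to the notation of Theorem \ref{thm:pair}.

\begin{cor}\label{cor:key}
If $N>d\geq2$ and $\ta(B)\geq N/d$, then \eqref{eq:key} holds for every prime divisor $E$ over $Y$.
\end{cor}

\begin{proof}
We use the notation of Section \ref{sec:forms}. Let $T$ be a product of standard affine charts of the last $\rho-1$ factors such that $\bP^{N-1}\times T$ meets the center of $E$. View $f$ and the $a_j$ as polynomials on $\bA^N\times T$. They are homogeneous of degrees $d$ and $d-1$ in the coordinates $x$ of $\bA^N$. By Euler's formula, $f$ has no non-zero critical value.

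We claim that $\ta(f)\geq N/d$. Let $\cD$ be the ring of differential operators on $\bA^N\times T$, and let $b_B$ be the Bernstein-Sato polynomial of $B$. The class of $b_B(s)f^s$ in $\cD[s]f^s/\cD[s]f^{s+1}$ is supported on $(x=0)$. So it is killed by $(x)^e$ for some $e$. For every monomial $x^\mu$ we have
\[
(ds+N+|\mu|)\,x^\mu f^s=\sum_a\partial_{x_a}(x_ax^\mu f^s).
\]
Hence $\prod_{j=0}^{e-1}(ds+N+j)f^s\in\cD\cdot(x)^ef^s$. The Bernstein-Sato polynomial of $f$ therefore divides $b_B(s)\prod_{j=0}^{e-1}(ds+N+j)$, which proves the claim.

The blow-up of $\bA^N\times T$ along $(x=0)$ is a line bundle over $\bP^{N-1}\times T$. For an integer $q>0$, let $v_q$ be the monomial valuation with weight $1$ along the pull-back of $E$ and weight $q$ along the zero section. It is divisorial, and
\[
A(v_q)=A(v)+qN,\qquad v_q(f)=t+qd,\qquad v_q(a_j)=w_j+q(d-1).
\]

Let $\tau\leq t-\beta/\gamma$ be rational. Both sides of \eqref{eq:forms} are homogeneous of degree $d-1$ in $x$. So \eqref{eq:hyp} holds on compact subsets of $\bA^N\times T$, with $p=d/(d-1)$. This estimate is unchanged when $w_j$ and $\tau$ are replaced by $w_j+q(d-1)$ and $\tau+qd$. For large $q$ we have
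\[
0<w_j+q(d-1)<\tau+qd\leq t+qd.
\]
Thus Proposition \ref{prop:exponent} applies to $v_q$ with $\alpha=N/d$. The terms containing $q$ cancel, and we get $A(v)-t\geq(\frac Nd-1)\tau$. Letting $\tau\to t-\beta/\gamma$ gives \eqref{eq:key}.
\end{proof}

\section{Cyclic covers}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Since $c_0>0$, we have $d\geq2$. Since $\ta(B)\geq1$, the pair $(Y,B)$ is log canonical, so $(Y,cB)$ is log Fano. Let $v=\ord_E$ for a prime divisor $E$ over $Y$, and put $\kappa=1-cd/N>0$. By our ordering of the factors, $N_i-cd_i\leq\kappa N_i$ for all $i$. So Lemma \ref{lem:monotone} below gives $S(-K_Y-cB;v)\leq\kappa S(-K_Y;v)$, that is,
\[
\beta_{(Y,cB)}(v)\geq\frac{cd}N\Big(A(v)-\frac Nd\,v(f)\Big)+\kappa\beta_Y(v).
\]
If $N\leq d$, the first summand is non-negative because $v(f)\leq A(v)$. If $N>d$, we bound it by Corollary \ref{cor:key}. The result is
\begin{equation}\label{eq:beta}
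\beta_{(Y,cB)}(v)\geq
\begin{cases}
\kappa\,\beta_Y(v)&\text{if }N\leq d,\\
(1-c/c_0)\,\beta_Y(v)&\text{if }N>d.
\end{cases}
\end{equation}
This proves (1).

For (2), by \eqref{eq:beta} we only need to consider $v$ with $\beta_Y(v)=0$. By \cite[Theorem 4.1]{BX19}, such a valuation induces a non-trivial special test configuration of $Y$ with vanishing Futaki invariant. This is a product because $Y$ is K-polystable. So $v$ comes from a one-parameter subgroup of $\Aut(Y)$.

In suitable coordinates, $v$ is then monomial with weights $w_{i,a}=v(x_{i,a})\geq0$. These are not all zero, and their minimum on each factor is $0$. Let $\overline w_i$ be their average on the $i$-th factor. Then $A(v)=\sum_iN_i\overline w_i$ and $S(-K_Y-cB;v)=\sum_i(N_i-cd_i)\overline w_i$. Hence
\[
\beta_{(Y,cB)}(v)=c\Big(\sum_id_i\overline w_i-v(f)\Big).
\]
This is positive by Lemma \ref{lem:GIT} below, applied to the weights $w_{i,a}-\overline w_i$.
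\end{proof}

\begin{lem}\label{lem:monotone}
If $L$ and $L'$ are ample $\bQ$-divisors on $Y$ and $L'-L$ is nef, then $S(L;v)\leq S(L';v)$.
\end{lem}

\begin{proof}
Fix a monomial order. Let $g(\mu)$ be the largest value of $v$ on a form with initial monomial $x^\mu$. Any two filtrations of a vector space are split by a common basis. So $mS_m(L;v)$ is the average of $g$ over the monomials in $H^0(Y,mL)$. Multiplying a monomial by a variable does not decrease $g$.

Choose $x^\mu$ uniformly among the monomials of multidegree $(e_1,\dots,e_\rho)$. Fix $i$, and multiply $x^\mu$ by $x_{i,a}$ with probability $(\mu_{i,a}+1)/(e_i+N_i)$. The product is uniformly distributed among the monomials of the multidegree with $e_i$ raised by one. So the average of $g$ is non-decreasing in each $e_i$, and the lemma follows.
\end{proof}

The next lemma is the GIT stability of $B$. Its proof starts with Mumford's classical discriminant argument.

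\begin{lem}\label{lem:GIT}
Assume that $B$ is smooth, all $d_i\geq2$ and $(\rho,d)\neq(1,2)$. Give the variables rational weights $w_{i,a}$, not all zero, with sum zero on each factor. Then $f$ contains a monomial of negative weight.
\end{lem}

\begin{proof}
The pairs $(p,B')$ with $B'\in|B|$ singular at $p$ form an irreducible variety of dimension $\dim|B|-1$. As $|B|$ separates $2$-jets, some $B'$ has an ordinary double point. So the projection to $|B|$ is generically finite, and the singular members form a hypersurface. Its equation is invariant under $\prod_i\mathrm{SL}_{N_i}$.

Suppose that $f$ has no monomial of negative weight. Then its part $f_0$ of weight zero lies in the closure of its orbit. Hence $f_0$ also defines a smooth divisor.

Let $w_i^-$ and $w_i^+$ be the least and greatest weights on the $i$-th factor. Put $\ell_i=w_i^+-w_i^-$ and $t^\pm=\pm\sum_id_iw_i^\pm>0$. Let $Z^\pm\subset Y$ be the product of linear spaces on which only the coordinates of weights $w_i^\pm$ can be non-zero. Then $f_0$ vanishes on $Z^\pm$. So does $\partial f_0/\partial x_{i,a}$, unless $|w_{i,a}-w_i^\pm|=t^\pm$. Smoothness therefore forces $t^\pm\leq\max_i\ell_i$. Thus
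\[
\sum_id_i\ell_i=t^++t^-\leq2\max_i\ell_i.
\]
It follows that $\ell_i\neq0$ for exactly one $i$, and that $d_i=2$ and $t^\pm=\ell_i$ for this $i$.

Let $q^\pm$ be the number of coordinates of weight $w_i^\pm$ on this factor. Let $n'$ be the total dimension of the other factors. On $Z^\mp$, at most $q^\pm$ partial derivatives of $f_0$ are non-zero. They are sections of an ample line bundle and have no common zero. So $q^\pm>\dim Z^\mp=q^\mp-1+n'$. Adding these two integer inequalities gives $n'=0$. Then $(\rho,d)=(1,2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The factors of $Y$ on which $B$ has degree zero split off from $X$. Quadrics are K\"ahler-Einstein, and so are products of K\"ahler-Einstein Fano manifolds. We may thus assume that $B$ is ample and $(\rho,d)\neq(1,2)$.

Put $c=1-\frac1k$, so that $K_X\sim_\bQ\pi^*(K_Y+cB)$. Every $d_i$ is a positive multiple of $k$. Hence $d_i\geq2$ and $c\leq1-\frac1d<c_0$. By Theorem \ref{thm:pair}(2), the pair $(Y,cB)$ is K-stable. A crepant finite Galois cover of a K-polystable log Fano pair is K-polystable, by \cite[Theorem 1.2]{LZ22} or \cite[Corollary 4.13]{Zhu21}. So $X$ is K-polystable, and it has a K\"ahler-Einstein metric by \cite{CDS15, Tia15}.

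To get K-stability, it remains to show that $\Aut^0(X)$ is trivial. If $\rho=1$ and $M=\cO(1)$, then $X$ is a smooth Fano hypersurface of degree $k\geq3$, and this is proved in \cite{MM64}. Otherwise, let $H_i$ be the hyperplane class of the $i$-th factor. Then $H_i-jM$ has no sections for $j\geq1$, so $H^0(X,\pi^*H_i)=H^0(Y,H_i)$. Hence $\Aut^0(X)$ acts on $Y$ and $\pi$ is equivariant. This action preserves $B$ and has finite kernel. Finally, $\Aut(Y,B)$ is finite because $(Y,cB)$ is K-stable \cite{BX19}.
\end{proof}

\begin{rem}
Section \ref{sec:forms} uses the homogeneity of $Y$, so the family studied in \cite{Liu22} is not a special case of Theorem \ref{thm:main}. Corollary \ref{cor:key} uses that the affine cone over projective space is smooth. To treat covers of all flag varieties in this way, one would need Lemma \ref{lem:L2} on singular cones. The method also handles only one equation $f$. In particular it does not settle the conjecture, recalled in \cite{CDD26}, that all smooth Fano complete intersections of codimension at least two are K-stable.
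\end{rem}

\end{document}
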